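\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\hZ}{\widehat Z}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title{A particle filter can be smooth and unbiased in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a particle filter whose likelihood estimate is exactly unbiased and, for every fixed seed, as smooth in the parameter as the model itself. Its cost and its variance bound are those of the ordinary filter, up to universal factors. This solves, for arbitrary state spaces, the problem of smooth likelihood estimation that goes back to Pitt (2002). Under stability assumptions the derivative of the estimate has variance polynomial in the number of observations, and for regular models its maximizer converges at the Monte Carlo rate.
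\end{abstract}

\maketitle

\subsubsection*{Bibliographical comment}
Several ingredients below are classical. Resampling by independent random rounding of the offspring numbers is the branching filter of Crisan, Del Moral and Lyons~\cite{CDL99}. The martingale decomposition of the error is standard~\cite{Del04}. Lemmas~\ref{lem:first} and~\ref{lem:second} are size-biasing computations of the kind used in~\cite{LPP95,ADH10}, and the last section is a standard cone argument for transfer operators. Replacing an indicator by a smooth cutoff is also a familiar device. The new ingredient is a nested family of cutoffs, which removes a family of particles one generation at a time.

\section{Introduction}

Let $T,d\in\mathbb N$, let $\Theta\subseteq\R^d$ be open, and let $U_1,\ldots,U_T$ be independent samples from a probability space $(E,\lambda)$. We are given measurable \emph{potentials} $G_t^\theta:E^t\to(0,\infty)$ for $\theta\in\Theta$ and $1\le t\le T$. A function on $E^t$ is identified with its value at $(U_1,\ldots,U_t)$, and $\theta$ is often omitted. Write $Z_0=1$ and
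\[
Z_t(\theta)\eqdef\EE\big[G_1^\theta\cdots G_t^\theta\big],\qquad Z\eqdef Z_T,\qquad \overline G_t\eqdef\frac{Z_{t-1}}{Z_t}G_t,
\]
where the expectations are assumed to be finite.

Estimating the function $Z$ is a basic task in statistics, econometrics and machine learning. The main example is a state-space model. Here a hidden state evolves by a rule $X_t=\Psi_t^\theta(X_{t-1},U_t)$, the potential $G_t^\theta=g_t^\theta(X_t)$ is the conditional density of the $t$-th observation, and $Z$ is the likelihood. Often one can run the simulator $\Psi_t^\theta$ but cannot evaluate a transition density, and such a density need not exist.

The obvious estimate averages $G_1\cdots G_T$ over $N$ independent paths. It is unbiased and smooth in $\theta$, but its relative variance typically grows exponentially in $T$. The particle filter~\cite{GSS93} avoids this by \emph{resampling}: after each step, every path is replaced by an integer number of copies, whose mean is proportional to its potential. The resulting estimate is unbiased~\cite{Del04} and costs $O(NT)$ operations. Its relative variance is $O(KT/N)$ for $N\ge KT$ under stability conditions such as
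\begin{equation}\label{eq:K}
\forall\,1\le s\le t\le T,\qquad \EE\big[\overline G_s\cdots\overline G_t\,\big|\,U_1,\ldots,U_s\big]\le K\quad\text{almost surely};
\end{equation}
see~\cite{CDG11}. Necessarily $K\ge1$. However, the numbers of copies jump as $\theta$ varies, even if the same random numbers are used for all $\theta$. The estimated likelihood is therefore discontinuous, which obstructs both its maximization and its differentiation. The problem is to remove the discontinuities without losing the other properties of the filter. It is surveyed in~\cite[Section~5.1.1]{KDSMC15} and in the introduction of~\cite{CTDD21}.

For one-dimensional states, Pitt~\cite{Pit02} and Malik and Pitt~\cite{MP11} obtained a continuous, though biased, estimate by sorting the particles and interpolating between them. Lee's multivariate extension~\cite{Lee08} is only piecewise continuous. Corenflos, Thornton, Deligiannidis and Doucet~\cite{CTDD21} obtained a differentiable filter in every dimension from entropy-regularized optimal transport. It costs order $N^2$ per step, and its resampling is unbiased only for affine test functions. The recent relaxation of systematic resampling by Cumlin and Chatterjee~\cite{CC26} is cheaper, and is also biased. There are smooth unbiased estimates that use transition densities and special proposals, at cost of order $N^2$ per step~\cite{Ait19,LDS22}. One can also reweight a filter that was run at a reference parameter~\cite{HK01}, but this is accurate only near that parameter. Finally, $\nabla Z(\theta)$ can be estimated without bias at any one $\theta$ by the methods of~\cite{PDS11,SW21,ASSR22}, which leave the estimated likelihood discontinuous.

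Here we show that smoothness requires no bias, no densities, no assumption on the state space, and no more than a constant factor in the cost and in the variance bound. As far as we know, no earlier filter has these properties, even for one-dimensional states.

\subsection{The filter}
Write $[N]=\{1,\ldots,N\}$. The possible particles of generation $t$ are labelled by words $v\in[N]^t$. The children of $v$ are $v1,\ldots,vN$, its ancestor in generation $s\le t$ is $v|s$, and the root is the empty word $\emptyset$.

\begin{itemize}
\item{\bf Cutoffs.} Put $a_t=1-t/(4T^2)$ for $1\le t\le T$, and $a_{T+1}=1-1/(2T)$. The gap $w_t=a_t-a_{t+1}$ equals $1/(4T^2)$ for $t<T$, and $w_T=1/(4T)$. Fix $C^\infty$ functions $\chi_t:[0,\infty)\to[0,1]$ with $\chi_t=1$ on $[0,a_{t+1}]$, $\chi_t=0$ on $[a_t,\infty)$ and $|\chi_t'|\le2/w_t$. Set $\chi_t(\infty)=0$ and $b_t=\int_0^\infty\chi_t$. Then $1/2\le b_t^T\le1$.

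\item{\bf Seed.} Each nonempty word $v$ carries a sample $U_v$ from $\lambda$ and a uniform variable $V_v\in(0,1)$. These are all independent, and the same ones serve every $\theta$. For $v\in[N]^t$ let $u(v)=(U_{v|1},\ldots,U_{v|t})$. If $\varphi$ is a function on $E^t$, we abbreviate $\varphi(u(v))$ to $\varphi(v)$.

\item{\bf Recursion.} Start with $m(\emptyset)=N$ and $H(\emptyset)=1$. For $t=1,\ldots,T$, define the \emph{rank} of the $k$-th child of $v\in[N]^{t-1}$ by
\begin{equation}\label{eq:rank}
y(vk)\eqdef\frac{k-V_{vk}}{m(v)}\in(0,\infty].
\end{equation}
Then, for $v\in[N]^t$, set
\begin{equation}\label{eq:recursion}
H(v)\eqdef\prod_{s=1}^t\chi_t\big(y(v|s)\big),\qquad c_t\eqdef\frac1N\sum_{z\in[N]^t}H(z)G_t(z),\qquad
m(v)\eqdef\begin{cases}G_t(v)/c_t&\text{if }H(v)>0,\\0&\text{if }H(v)=0.\end{cases}
\end{equation}

\item{\bf Output.} With $C_0=1$ and $C_t=c_1\cdots c_t$, the estimate of $Z_t$ is $\hZ_t\eqdef b_t^{-t}C_t$. Write $\hZ=\hZ_T$.
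\end{itemize}

Only a small part of the tree is ever visited. Define the \emph{live} and the \emph{fertile} particles of generation $t$ by
\[
A_t\eqdef\Big\{v\in[N]^t:\ \max_{s\le t}y(v|s)<a_t\Big\}\qquad\text{and}\qquad P_t\eqdef\Big\{v\in[N]^t:\ \max_{s\le t}y(v|s)<a_{t+1}\Big\},
\]
with $P_0=\{\emptyset\}$. Only live particles contribute to $c_t$, and the parent of a live particle is fertile.

If every $\chi_t$ were the indicator of $[0,1)$, this would be the branching filter of~\cite{CDL99}. The feature to notice in~\eqref{eq:recursion} is that the cutoff of the \emph{current} generation is applied to the ranks of \emph{all} the ancestors. Suppose that $\theta$ moves so that the rank of some particle increases towards $1$. Its descendants in generation $T$ fade out first, then those in generation $T-1$, and so on back to the particle itself. Thus a particle of fractional weight never has live children. Its weight affects later resampling only through the average $c_t$, which is what will keep the derivatives from being amplified at each step.

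\begin{theorem}\label{thm:main}
For all $N$ and $T$ the filter has the following properties.
\begin{enumerate}
\item If $\theta\mapsto G_t^\theta(u)$ is $C^\ell$ for all $t$ and $u$, where $0\le\ell\le\infty$, then $\hZ$ is $C^\ell$ on $\Theta$ for every seed.
\item $\EE[\hZ(\theta)]=Z(\theta)$ for every $\theta\in\Theta$.
\item For every $\theta$ and $t$ we have $\EE|A_t|\le N$ and $\PP[|A_t|\ge2N]\le e^{-N/3}$. Computing $\hZ(\theta)$ takes one evaluation of a potential and $O(1)$ further operations per live particle, plus $O(T)$ operations.
\item At every $\theta$ at which~\eqref{eq:K} holds,
\[
\EE\bigg[\Big(\frac{\hZ}{Z}-1\Big)^2\bigg]\le2\bigg(\Big(1+\frac KN\Big)^T-1\bigg).
\]
\end{enumerate}
\end{theorem}

In part (3), reading $(U_v,V_v)$ and evaluating a cutoff each count as one operation. In practice the seed would come from a splittable random number generator whose key is passed from parent to child.

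\subsection{Derivatives and maximizers}
A smooth estimate is of little use if its derivatives are wild. The next theorem shows that they are not.

\begin{theorem}\label{thm:gradient}
Fix $\theta\in\Theta$ and a directional derivative $\partial$. Suppose that near $\theta$ the potentials are $C^1$ in the parameter and uniformly bounded, and that their gradients are dominated by an integrable function. Suppose also that at $\theta$ we have~\eqref{eq:K} and
\begin{equation}\label{eq:L}
\forall\,1\le j\le t\le T,\qquad \EE\big[\overline G_1\cdots\overline G_t\,(\partial\log\overline G_j)^2\big]\le L^2.
\end{equation}
If $N\ge\kappa K^5T^4$, where $\kappa=10800$, then $\EE[\partial\hZ]=\partial Z$ at $\theta$ and
\begin{equation}\label{eq:gradient}
\EE\bigg[\Big(\partial\frac{\hZ}{Z}\Big)^2\bigg]\le\frac{\kappa K^5L^2T^3}{N}.
\end{equation}
\end{theorem}

Since $\partial\log\hZ-\partial\log Z=(Z/\hZ)\,\partial(\hZ/Z)$, Chebyshev's inequality gives
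\[
\forall\,\varepsilon>0,\qquad\PP\Big[\hZ<Z/2\ \text{ or }\ |\partial\log\hZ-\partial\log Z|>\varepsilon\Big]\le\frac{16KT}{N}+\frac{4\kappa K^5L^2T^3}{\varepsilon^2N}.
\]

\begin{remark}
Under the same assumptions, the usual linear-cost estimate of the score~\cite{PDS11} can also have variance of order $T^3/N$. For example, let $U_1$ be a random sign, $G_t^\theta=e^{\theta U_1}$ and $\theta=0$, so that $K=L=1$. That estimate is then $T$ times the average of $U_1$ over the final particles, and with multinomial resampling its variance is $T^2(1-(1-1/N)^T)$. We do not know whether the requirement $N\gtrsim T^4$ in Theorem~\ref{thm:gradient} can be relaxed. Theorem~\ref{thm:main} has no such requirement.
\end{remark}

The following class of models shows that $K$ and $L$ can be independent of $T$ and of all dimensions, without any transition density.

\begin{proposition}\label{prop:example}
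Consider a state-space model with a fixed initial state, whose states lie in a convex subset of $\R^n$ of diameter $\Delta<\infty$. Suppose that $\Psi_t^\theta(x,u)$ and $\log g_t^\theta(x)$ are $C^1$ in $(\theta,x)$, that $\|\nabla_x\Psi_t\|\le\rho<1$, and that $\nabla_\theta\Psi_t$, $\nabla_x\log g_t$ and $\nabla_\theta\log g_t$ have norm at most $A>0$. Then~\eqref{eq:K} and~\eqref{eq:L} hold for all $\theta$ and all unit directions, with $K$ and $L$ depending only on $\rho$, $A$ and $\Delta$.
\end{proposition}

The purpose of a smooth filter in~\cite{Pit02,MP11} is to maximize the estimated likelihood with the seed held fixed. Our last theorem justifies this procedure.

\begin{theorem}\label{thm:uniform}
Fix $T$ and a closed ball $\mathcal B\subseteq\Theta$. Suppose that on a neighborhood of $\mathcal B$ the functions $\log G_t^\theta(u)$ are $C^\infty$ in $\theta$, and that they and each of their derivatives are bounded uniformly in $u$. Then
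\[
\forall\,r\in\mathbb N,\qquad\EE\Big[\|\hZ-Z\|_{C^r(\mathcal B)}^2\Big]=O(1/N).
\]
Suppose in addition that $Z$ has a unique maximizer $\theta_*$ in $\mathcal B$, which is interior and has a negative definite Hessian. Then every measurable choice $\widehat\theta$ of a maximizer of $\hZ$ in $\mathcal B$ satisfies $\EE[|\widehat\theta-\theta_*|^2]=O(1/N)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

For $v\in[N]^s$ and $s\le t\le T$, write
\[
h_t(v)\eqdef\prod_{i=1}^s\chi_t\big(y(v|i)\big),
\]
so that $H(v)=h_s(v)$. If $h_t(v)>0$, then the parent $v'$ of $v$ is fertile, and hence $H(v')=1$.

To prove (1), we show by induction on $s$ that the ranks $y(v|1),\ldots,y(v|s)$ are finite and $C^\ell$ on the open set $\{\theta:H(v')>0\}$, and that $h_t(v)$ and $c_s$ are $C^\ell$ on $\Theta$. For $s=1$ the ranks do not depend on $\theta$. Let $s>1$ and $v=v'k$. Where $H(v')>0$, the parent of $v'$ has weight $1$, so the earlier ranks are $C^\ell$ by induction. There we also have $c_{s-1}>0$ and
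\begin{equation}\label{eq:rank formula}
y(v)=\frac{(k-V_v)\,c_{s-1}}{G_{s-1}(v')}.
\end{equation}
So $h_t(v)$ is $C^\ell$ on $\{H(v')>0\}$. It vanishes on $\{H(v')<1\}$, and these two open sets cover $\Theta$. Finally, $c_s$ is a finite sum of $C^\ell$ functions. This proves (1).

Since fertile particles have weight $1$, the definition~\eqref{eq:recursion} gives
\begin{equation}\label{eq:fertile}
\sum_{v\in P_t}m(v)\le N\quad(t\ge0),\qquad\text{and}\qquad C_t\,m(v)=C_{t-1}G_t(v)\quad(t\ge1,\ v\in P_t).
\end{equation}
Let $\FF_t$ be generated by the seed of generations $1,\ldots,t$. Take $v\in P_{t-1}$, so that $0<m(v)\le N$. Given $\FF_{t-1}$, the ranks of the children of $v$ are uniform on consecutive intervals of length $1/m(v)$, which together cover $(0,1)$. Hence, for nonnegative measurable $f$ and $\varphi$ with $f=0$ on $[1,\infty]$,
\begin{equation}\label{eq:one step}
\EE\bigg[\sum_{k=1}^Nf\big(y(vk)\big)\varphi(vk)\,\bigg|\,\FF_{t-1}\bigg]=m(v)\int_0^1f\cdot\int_E\varphi\big(u(v),u\big)\ud\lambda(u).
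\end{equation}

In particular, given $\FF_{t-1}$, the number $|A_t|$ is a sum of independent Bernoulli variables whose means add up to $a_t\sum_{v\in P_{t-1}}m(v)\le N$. Chernoff's inequality gives the tail bound in (3), and we also get
\begin{equation}\label{eq:size}
\EE\big[|A_t|\,\big|\,\FF_{t-1}\big]\le N\qquad\text{and}\qquad\EE\big[|A_t|^2\,\big|\,\FF_{t-1}\big]\le2N^2.
\end{equation}
To list $A_t$, it suffices to examine the children $k\le\lceil a_tm(v)\rceil$ of each $v\in P_{t-1}$. All but possibly the last of them are live.

The weights can be computed without revisiting the ancestors. Put $a_{T+2}=0$ and $\chi_{T+1}=1$, and say that a rank in $[a_{\tau+1},a_\tau)$ has \emph{date} $\tau$. Let $v\in A_t$ store the smallest date $\tau\ge t$ of the ranks along its ancestral line, and the number $\beta=\prod_{i\le t}\chi_\tau(y(v|i))$. Then $H(v)=\beta$ if $\tau=t$, and $H(v)=1$ if $\tau>t$. A child whose rank $y$ has date $\tau'$ stores $(\tau,\beta\chi_\tau(y))$ if $\tau'\ge\tau$, and $(\tau',\chi_{\tau'}(y))$ otherwise. This completes the proof of (3).

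For the remaining assertions we study sums of the form
\begin{equation}\label{eq:Y}
Y=\frac{C_{s-1}}N\sum_{v\in[N]^s}\xi(v|j)\,\varphi(v)\prod_{i=j+1}^sf_i\big(y(v|i)\big).
\end{equation}
Here $0\le j<s\le T$, the function $\varphi\ge0$ is measurable, and the $f_i\ge0$ are bounded measurable functions that vanish on $[a_s,\infty]$. For $v\in[N]^j$ the variable $\xi(v)\ge0$ is $\FF_j$-measurable, and it vanishes unless $y(v|i)<a_s$ for all $i\le j$. When $j=0$ we take $\xi=1$.

\begin{lemma}\label{lem:first}
Let $\varphi_r=\EE[G_r\cdots G_{s-1}\varphi\,|\,U_1,\ldots,U_r]$. For $\max\{j,1\}\le r\le s$,
\begin{equation}\label{eq:conditional}
\EE[Y|\FF_r]=\frac{C_{r-1}}N\sum_{v\in[N]^r}\xi(v|j)\,\varphi_r(v)\prod_{i=j+1}^rf_i\big(y(v|i)\big)\prod_{i=r+1}^s\int_0^1f_i.
\end{equation}
If $j=0$, then $\EE[Y]=\EE[G_1\cdots G_{s-1}\varphi]\prod_{i=1}^s\int_0^1f_i$.
\end{lemma}

\begin{proof}
For $r=s$ this is~\eqref{eq:Y}. If $r>j$, then every word that contributes to~\eqref{eq:conditional} has a fertile parent. So~\eqref{eq:one step} and the identity in~\eqref{eq:fertile} take us from $r$ to $r-1$ when $r\ge2$. The step from $1$ to $0$ uses $m(\emptyset)=N$ instead.
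\end{proof}

The estimate $\hZ_t$ is the case $j=0$, $s=t$, $\varphi=G_t$ and $f_i=\chi_t/b_t$. This proves (2). Moreover, if we write $Q_{s,t}=\EE[G_s\cdots G_t\,|\,U_1,\ldots,U_s]$, then for $1\le s\le t$,
\begin{equation}\label{eq:mu}
\EE\big[\hZ_t\,\big|\,\FF_s\big]=\sum_{v\in[N]^s}\mu_t(v),\qquad\text{where}\qquad\mu_t(v)\eqdef\frac{C_{s-1}}{b_t^sN}\,h_t(v)\,Q_{s,t}(v).
\end{equation}
Given $\FF_{s-1}$, the summand $\mu_t(v)$ depends only on $(U_v,V_v)$. So the summands are conditionally independent, and the conditional variance of the sum is at most the sum of their conditional second moments. Adding over $s$ gives
\begin{equation}\label{eq:orthogonal}
\EE\big[(\hZ_t-Z_t)^2\big]\le\sum_{s=1}^t\sum_{v\in[N]^s}\EE\big[\mu_t(v)^2\big].
\end{equation}

Multiplying $G_t$ by a positive function of $\theta$ alone multiplies $c_t$ by that function and leaves $y$, $H$ and $m$ unchanged. Thus, replacing each $G_t$ by $\overline G_t$ replaces $\hZ_t$ by $\hZ_t/Z_t$. \emph{For the rest of this section and in the next one, we assume that $G_t=\overline G_t$.} Then $Z_t\equiv1$, and~\eqref{eq:K} says that $Q_{s,t}\le K$. In particular, $G_t\le K$.

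\begin{lemma}\label{lem:second}
Assume~\eqref{eq:K}. Put $K_0=1$ and $K_j=K$ for $j\ge1$. If $Y$ is as in~\eqref{eq:Y} and $j\le r\le s$, then
\[
\EE[C_rY|\FF_j]\le K_j\Big(1+\frac KN\Big)^{r-j}C_j\,\EE[Y|\FF_j].
\]
\end{lemma}

\begin{proof}
Let $Y_i=\EE[Y|\FF_i]$ and $x_i=\EE[C_iY|\FF_j]=\EE[C_iY_i|\FF_j]$ for $i\ge j$. Fix $r>j$, and for $j<i\le r$ define
\[
B_i\eqdef\frac{C_{i-1}}N\sum_{v\in A_i}Q_{i,r}(v).
\]
Then $C_r\le B_r$. By~\eqref{eq:one step},
\[
\EE[B_i|\FF_{i-1}]=\frac{a_iC_{i-1}}N\sum_{v\in P_{i-1}}m(v)\int_EQ_{i,r}\big(u(v),u\big)\ud\lambda(u).
\]
If $i>j+1$, this is at most $B_{i-1}$, by the identity in~\eqref{eq:fertile}. If $i=j+1$, it is at most $K_jC_j$, by the inequality in~\eqref{eq:fertile}, because $Q_{i,r}\le K$ and $\EE[Q_{1,r}]=1$.

Given $\FF_{i-1}$, both $Y_i$ and $B_i$ are sums over $v\in[N]^i$ of nonnegative functions of $(U_v,V_v)$. Terms with distinct labels are independent, and each term of $B_i$ is at most $KC_{i-1}/N$. Hence
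\[
\EE[B_iY_i|\FF_{i-1}]\le Y_{i-1}\Big(\EE[B_i|\FF_{i-1}]+\frac KNC_{i-1}\Big).
\]
Applying this for $i=r,\ldots,j+1$ gives $x_r\le\EE[B_rY_r|\FF_j]\le K_jx_j+\frac KN\sum_{i=j}^{r-1}x_i$. The lemma follows by induction on $r$.
\end{proof}

For $v\in[N]^s$ we have $\mu_T(v)\le2KC_{s-1}/N$. By~\eqref{eq:mu}, \eqref{eq:orthogonal} and Lemma~\ref{lem:second},
\[
\EE\big[(\hZ-1)^2\big]\le\frac{2K}N\sum_{s=1}^T\EE\big[C_{s-1}\hZ\big]\le\frac{2K}N\sum_{s=1}^T\Big(1+\frac KN\Big)^{s-1}=2\bigg(\Big(1+\frac KN\Big)^T-1\bigg),
\]
which is (4).\qed

\section{Proof of Theorem~\ref{thm:gradient}}

By dominated convergence $Z_t$ is $C^1$ near $\theta$, so the normalized potentials satisfy the same regularity assumptions. Likewise, $Q_{s,t}$ is almost surely $C^1$ near $\theta$, with a gradient that is dominated by an integrable function.

We first note that~\eqref{eq:orthogonal} may be differentiated. Freeze the seed of generations $1,\ldots,s-1$, and let $v\in[N]^s$ have parent $v'$. If $H(v')<1$ at $\theta$, then $h_t(v)$ vanishes near $\theta$ for all $V_v$. Otherwise, \eqref{eq:rank formula} shows that near $\theta$ its derivative is bounded uniformly in $V_v$. (For $s=1$ this derivative is zero.) So $\partial$ commutes with integration of~\eqref{eq:mu} over the seed of generation $s$. The variables $\partial\mu_t(v)$ are conditionally independent as before, and therefore
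\begin{equation}\label{eq:orthogonal derivative}
\EE\big[(\partial\hZ_t-\partial Z_t)^2\big]\le\sum_{s=1}^t\sum_{v\in[N]^s}\EE\big[(\partial\mu_t(v))^2\big].
\end{equation}
When the right side is finite, the differentiated sums~\eqref{eq:mu} form a square integrable martingale, so $\EE[\partial\hZ_t]=\partial Z_t$. By the product rule and Theorem~\ref{thm:main}(2), this identity passes to the original potentials. It remains to prove~\eqref{eq:gradient}.

We will show by induction on $t$ that
\begin{equation}\label{eq:induction}
\EE\big[(\partial\hZ_t)^2\big]\le\frac{2700\,K^5L^2T^2}{w_tN}.
\end{equation}
The case $t=T$ is~\eqref{eq:gradient}. Our assumption on $N$ makes the right side of~\eqref{eq:induction} at most $L^2$ for every $t$, and it also gives $(1+K/N)^T\le2$. Since $C_j=b_j^j\hZ_j$ and $C_0=1$, we may therefore assume that
\begin{equation}\label{eq:hypothesis}
\forall\,0\le j<t,\qquad\EE\big[(\partial C_j)^2\big]\le L^2.
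\end{equation}
Write $\sigma_j=\partial\log G_j$ and $D_j=\partial\log c_j$, with $D_j=0$ if $c_j=0$. When $c_j>0$ we have $C_jD_j=\partial C_j-c_j\,\partial C_{j-1}$. Also $c_j\le K|A_j|/N$. So~\eqref{eq:size} and~\eqref{eq:hypothesis} give
\begin{equation}\label{eq:D}
\forall\,1\le j<t,\qquad\EE\big[C_j^2D_j^2\big]\le2L^2+4K^2L^2\le6K^2L^2.
\end{equation}

Fix $s\le t$, and abbreviate $w=w_t$, $h=h_t$ and $Q=Q_{s,t}$. Let $I$ and $J$ be the indicators of $[0,a_t)$ and $(a_{t+1},a_t)$, respectively. Then
\begin{equation}\label{eq:integrals}
\int_0^1J=w\qquad\text{and}\qquad\int_0^1(I+J)=a_t+w_t\le1.
\end{equation}
Since $b_t^{-2s}\le4$, the product rule gives
\begin{equation}\label{eq:three}
\sum_{v\in[N]^s}\EE\big[(\partial\mu_t(v))^2\big]\le12(\mathsf E_1+\mathsf E_2+\mathsf E_3),
\end{equation}
where, with all sums taken over $v\in[N]^s$,
\[
\mathsf E_1=\EE\Big[\frac{(\partial C_{s-1})^2}{N^2}\sum h^2Q^2\Big],\qquad
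\mathsf E_2=\EE\Big[\frac{C_{s-1}^2}{N^2}\sum h^2(\partial Q)^2\Big],\qquad
\mathsf E_3=\EE\Big[\frac{C_{s-1}^2}{N^2}\sum(\partial h)^2Q^2\Big].
\]

The first sum is at most $K^2|A_s|$. Hence $\mathsf E_1\le K^2L^2/N$, by~\eqref{eq:size} and~\eqref{eq:hypothesis}.

For the second term, $\partial Q=\EE[G_s\cdots G_t(\sigma_s+\cdots+\sigma_t)\,|\,U_1,\ldots,U_s]$. By Cauchy--Schwarz,
\[
(\partial Q)^2\le\varphi\eqdef KT\sum_{j=s}^t\EE\big[G_s\cdots G_t\,\sigma_j^2\,\big|\,U_1,\ldots,U_s\big],
\]
and $\EE[G_1\cdots G_{s-1}\varphi]\le KT^2L^2$ by~\eqref{eq:L}. Lemmas~\ref{lem:first} and~\ref{lem:second}, with $j=0$ and all $f_i$ equal to $I$, give $\mathsf E_2\le2KT^2L^2/N$.

For the third term, take $v\in[N]^s$ and write $y_i=y(v|i)$. If $y_i\ge a_t$ for some $i$, then the nonnegative function $h(v)$ vanishes at $\theta$, and so does its derivative. Otherwise, \eqref{eq:rank formula} gives $\partial y_{j+1}=y_{j+1}(D_j-\sigma_j(v|j))$, while $\partial y_1=0$. Hence
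\[
|\partial h(v)|\le\frac2w\sum_{j=1}^{s-1}J(y_{j+1})\,\big|D_j-\sigma_j(v|j)\big|.
\]
Let $n_j=\sum_{i=j+2}^sJ(y_i)$. The integers $n_j$ for which $J(y_{j+1})=1$ are distinct, so $\sum_jJ(y_{j+1})2^{-n_j}\le2$. Cauchy--Schwarz with these weights shows that, in both cases,
\begin{equation}\label{eq:gate derivative}
(\partial h(v))^2\le\frac{16}{w^2}\sum_{j=1}^{s-1}\big(\sigma_j(v|j)^2+D_j^2\big)W_j(v),\qquad W_j(v)\eqdef J(y_{j+1})\prod_{i=1}^jI(y_i)\prod_{i=j+2}^s(I+J)(y_i).
\end{equation}
Since $Q^2\le KQ$, it follows that
\[
\mathsf E_3\le\frac{16K}{w^2N}\sum_{j=1}^{s-1}\EE\big[C_{s-1}(Y_j'+Y_j'')\big],
\]
where
\[
Y_j'\eqdef\frac{C_{s-1}}N\sum_{v\in[N]^s}\sigma_j(v|j)^2\,W_j(v)Q(v)\qquad\text{and}\qquad Y_j''\eqdef\frac{C_{s-1}}N\sum_{v\in[N]^s}D_j^2\,W_j(v)Q(v).
\]

The sum $Y_j'$ has the form~\eqref{eq:Y}, started at generation $0$, with $\varphi=\sigma_j^2Q$. By Lemma~\ref{lem:first}, \eqref{eq:L} and~\eqref{eq:integrals}, its mean is at most $wL^2$. So Lemma~\ref{lem:second} gives $\EE[C_{s-1}Y_j']\le2wL^2$.

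The sum $Y_j''$ has the form~\eqref{eq:Y}, started at generation $j$, with $\varphi=Q$ and $\xi=D_j^2\prod_{i\le j}I(y_i)$. Because $t>j$, this $\xi$ vanishes outside $P_j$, and $Q_{j,t}=G_j\,\EE[Q_{j+1,t}|U_1,\ldots,U_j]\le KG_j$. Thus Lemma~\ref{lem:first} gives
\[
\EE[Y_j''|\FF_j]\le wD_j^2\,\frac{C_{j-1}}N\sum_{v\in P_j}KG_j(v)\le wKD_j^2C_j.
\]
By Lemma~\ref{lem:second} and~\eqref{eq:D}, we get $\EE[C_{s-1}Y_j'']\le2wK^2\,\EE[C_j^2D_j^2]\le12wK^4L^2$.

These two bounds show that $\mathsf E_3\le224K^5L^2T/(wN)$. Since $1/w\ge4T$, we also have $\mathsf E_1+\mathsf E_2\le K^5L^2T/(wN)$. Substituting into~\eqref{eq:three} and then into~\eqref{eq:orthogonal derivative} proves~\eqref{eq:induction}, because $12\cdot225=2700$.\qed

\section{Proof of Theorem~\ref{thm:uniform}}

We return to the original potentials. Fix $\ell\in\mathbb N$ and $\theta\in\mathcal B$. Below, $\Gamma$ denotes a constant that may change from line to line. It may depend on $\ell$, $T$ and the model, but not on $N$ or $\theta$. Let $R$ be the largest of the numbers $1+|A_t|/N$ for $t\le T$, and $N/|P_t|$ for those $1\le t<T$ with $P_t\ne\emptyset$, all evaluated at $\theta$.

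We claim that at $\theta$ all derivatives of order at most $\ell$ of $c_t$, and of $y(v)$ for $v\in A_t$, are bounded by $\Gamma R^\Gamma$. The live ranks in generation $1$ are constants in $(0,1)$. Suppose that the claim holds for the ranks up to generation $t$. Ancestors of live particles are live, so the chain rule gives the same bound for $H(v)$ and $h_T(v)$ when $v\in A_t$. When $v\notin A_t$, these two functions vanish at $\theta$ with all their derivatives: either they are zero near $\theta$, or one of their factors is a cutoff evaluated at a point where it vanishes to infinite order. As $|A_t|/N\le R$, the claim follows for $c_t$. Next, if $vk\in A_{t+1}$, then by~\eqref{eq:rank formula}, for $\theta'$ near $\theta$,
\[
y^{\theta'}(vk)=y^\theta(vk)\cdot\frac{c_t^{\theta'}}{c_t^\theta}\cdot\frac{G_t^\theta(v)}{G_t^{\theta'}(v)}.
\]
Here $y^\theta(vk)<1$ and $c_t^\theta\ge|P_t|/(\Gamma N)\ge1/(\Gamma R)$. This gives the claim for the ranks in generation $t+1$, and completes the induction.

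We next show that every moment of $R$ is bounded uniformly in $N$ and $\theta$. Let $S_t\subseteq P_t$ be the set of $v\in[N]^t$ with $\max_{s\le t}y(v|s)<a_{T+1}$. By~\eqref{eq:one step}, given $\FF_t$, the number $|S_{t+1}|$ is a sum of independent Bernoulli variables with total mean $a_{T+1}\sum_{v\in S_t}m(v)$. This mean is at least $N/2$ if $t=0$, and at least $N|S_t|/(\Gamma|A_t|)$ if $t\ge1$ and $S_t\neq\emptyset$. By Chernoff's inequality and induction on $t$, outside an event of probability $\Gamma e^{-N/\Gamma}$ we have $|S_t|\ge N/\Gamma$ and $|A_t|\le2N$ for all $1\le t\le T$, and hence $R\le\Gamma$. Since always $R\le2N^T$, the moments are bounded.

Under the present assumptions, the proof of~\eqref{eq:orthogonal derivative} applies to every partial derivative $\partial^\alpha$. Only live words contribute to its right side. So for $|\alpha|\le\ell$,
\[
\EE\big[(\partial^\alpha\hZ-\partial^\alpha Z)^2\big]\le\frac{\Gamma}{N^2}\sum_{s=1}^T\EE\big[|A_s|R^\Gamma\big]\le\frac\Gamma N.
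\]
Integrate over $\theta\in\mathcal B$, and apply the Sobolev embedding theorem with $\ell>r+d/2$. This proves the first assertion.

For the second, there is $\eta>0$ with $Z(\theta_*)-Z(\theta)\ge\eta|\theta-\theta_*|^2$ on $\mathcal B$. Since $\hZ(\widehat\theta)\ge\hZ(\theta_*)$,
\[
\eta|\widehat\theta-\theta_*|^2\le(\hZ-Z)(\widehat\theta)-(\hZ-Z)(\theta_*)\le|\widehat\theta-\theta_*|\,\sup_{\mathcal B}|\nabla(\hZ-Z)|,
\]
and the first assertion with $r=1$ finishes the proof.\qed

\begin{remark}
In variational inference one maximizes the expected logarithm of an unbiased likelihood estimate. For particle filters, the resampling terms in its gradient are usually dropped, which creates a bias~\cite{MLT17,CTDD21}. Our $\hZ$ can vanish, so for this purpose fix $\delta\in(0,1)$ and use the smooth, positive, unbiased estimate $\widetilde Z=(1-\delta)\hZ+\delta\,G_1\cdots G_T$. Under the assumptions of Theorem~\ref{thm:uniform}, $\widetilde Z$ is bounded below on $\mathcal B$. Its gradient is bounded for each $N$, by the above claim and $R\le2N^T$. Hence $\nabla\EE[\log\widetilde Z]=\EE[\nabla\log\widetilde Z]$ inside $\mathcal B$ for every $N$. Thus differentiating the algorithm gives an exactly unbiased gradient of this objective.
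\end{remark}

\section{Proof of Proposition~\ref{prop:example}}

Fix $\theta$, and put $\Lambda=2A/(1-\rho)$, $K=e^{\Lambda\Delta}$ and $\delta=A/(\Lambda K)$. Write $\overline g_s=g_sZ_{s-1}/Z_s$. Define probability measures $\pi_s$ on the state space, and operators $\mathcal L_s$, by
\[
\pi_s(\varphi)\eqdef\EE\big[\overline G_1\cdots\overline G_{s-1}\varphi(X_s)\big]\qquad\text{and}\qquad\mathcal L_s\varphi(x)\eqdef\overline g_s(x)\int_E\varphi\big(\Psi_{s+1}(x,u)\big)\ud\lambda(u).
\]
Then $\pi_s(\mathcal L_s\varphi)=\pi_{s+1}(\varphi)$. Let $\mathcal K_s$ be the set of positive functions $\varphi$ such that $\pi_s(\varphi)=1$ and $\log\varphi$ is $\Lambda$-Lipschitz. Such functions take values in $[1/K,K]$.

Let $\varphi\in\mathcal K_{s+1}$ and $\psi=\mathcal L_s\varphi$. The Lipschitz constant of $\log\psi$ is at most $A+\rho\Lambda=\Lambda-A$, so $\psi\in\mathcal K_s$. Since $\psi\ge1/K$, we have $(\Lambda-A)\psi\le\Lambda(\psi-\delta)$. Integrating along segments shows that $\log(\psi-\delta)$ is $\Lambda$-Lipschitz. Therefore
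\begin{equation}\label{eq:cone}
\mathcal L_s\varphi=\delta+(1-\delta)\varphi'\qquad\text{for some }\varphi'\in\mathcal K_s.
\end{equation}

For $s\le t$ let $q_{s,t}=\mathcal L_s\cdots\mathcal L_{t-1}\overline g_t\in\mathcal K_s$. The left side of~\eqref{eq:K} equals $q_{s,t}(X_s)$, so~\eqref{eq:K} holds. For $s<t$ we have $q_{s,t}-q_{s,t-1}=\mathcal L_s\cdots\mathcal L_{t-1}(\overline g_t-1)$, and both $\overline g_t$ and $1$ belong to $\mathcal K_t$. By~\eqref{eq:cone}, this function is $(1-\delta)^{t-s}$ times a difference of two members of $\mathcal K_s$. Hence
\[
|q_{s,t}-q_{s,t-1}|\le K(1-\delta)^{t-s}.
\]

Let $\partial$ be the derivative in a unit direction. By induction $|\partial X_s|\le A/(1-\rho)$, so $|\partial\log G_s|\le B\eqdef A+A^2/(1-\rho)$. Differentiating $Z_t$ gives
\[
\partial\log Z_t=\sum_{s=1}^t\EE\big[\overline G_1\cdots\overline G_{s-1}\,q_{s,t}(X_s)\,\partial\log G_s\big].
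\]
Subtracting the same formula for $t-1$ yields $|\partial\log(Z_t/Z_{t-1})|\le B+BK/\delta$. Thus $|\partial\log\overline G_t|\le L\eqdef2B+BK/\delta$ for every $t$, which implies~\eqref{eq:L}.\qed

\begin{thebibliography}{KDSMC15}

\bibitem[ADH10]{ADH10}
C.~Andrieu, A.~Doucet, and R.~Holenstein.
\newblock Particle Markov chain Monte Carlo methods.
\newblock \emph{J. R. Stat. Soc. Ser. B}, 72(3):269--342, 2010.

\bibitem[Ait19]{Ait19}
L.~Aitchison.
\newblock Tensor Monte Carlo: particle methods for the GPU era.
\newblock In \emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem[ASSR22]{ASSR22}
G.~Arya, M.~Schauer, F.~Sch\"afer, and C.~Rackauckas.
\newblock Automatic differentiation of programs with discrete randomness, 2022.
\newblock arXiv:2210.08572.

\bibitem[CC26]{CC26}
F.~Cumlin and S.~Chatterjee.
\newblock Differentiable systematic resampling for variational sequential Monte Carlo, 2026.
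\newblock arXiv:2610.12094.

\bibitem[CDG11]{CDG11}
F.~C\'erou, P.~Del~Moral, and A.~Guyader.
\newblock A nonasymptotic theorem for unnormalized Feynman--Kac particle models.
\newblock \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 47(3):629--649, 2011.

\bibitem[CDL99]{CDL99}
D.~Crisan, P.~Del~Moral, and T.~Lyons.
\newblock Discrete filtering using branching and interacting particle systems.
\newblock \emph{Markov Process. Related Fields}, 5(3):293--318, 1999.

\bibitem[CTDD21]{CTDD21}
A.~Corenflos, J.~Thornton, G.~Deligiannidis, and A.~Doucet.
\newblock Differentiable particle filtering via entropy-regularized optimal transport.
\newblock In \emph{International Conference on Machine Learning}, 2021.
\newblock arXiv:2102.07850.

\bibitem[Del04]{Del04}
P.~Del~Moral.
\newblock \emph{Feynman--Kac formulae}.
\newblock Springer, New York, 2004.

\bibitem[GSS93]{GSS93}
N.~J. Gordon, D.~J. Salmond, and A.~F.~M. Smith.
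\newblock Novel approach to nonlinear/non-Gaussian Bayesian state estimation.
\newblock \emph{IEE Proceedings F}, 140(2):107--113, 1993.

\bibitem[HK01]{HK01}
M.~H\"urzeler and H.~R. K\"unsch.
\newblock Approximating and maximising the likelihood for a general state-space model.
\newblock In \emph{Sequential Monte Carlo methods in practice}, pages 159--175. Springer, New York, 2001.

\bibitem[KDSMC15]{KDSMC15}
N.~Kantas, A.~Doucet, S.~S. Singh, J.~Maciejowski, and N.~Chopin.
\newblock On particle methods for parameter estimation in state-space models.
\newblock \emph{Statist. Sci.}, 30(3):328--351, 2015.

\bibitem[LDS22]{LDS22}
J.~Lai, J.~Domke, and D.~Sheldon.
\newblock Variational marginal particle filters.
\newblock In \emph{International Conference on Artificial Intelligence and Statistics}, 2022.

\bibitem[Lee08]{Lee08}
A.~Lee.
\newblock \emph{Towards smooth particle filters for likelihood estimation with multivariate latent variables}.
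\newblock Master's thesis, University of British Columbia, 2008.

\bibitem[LPP95]{LPP95}
R.~Lyons, R.~Pemantle, and Y.~Peres.
\newblock Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes.
\newblock \emph{Ann. Probab.}, 23(3):1125--1138, 1995.

\bibitem[MLT$^+$17]{MLT17}
C.~J. Maddison, D.~Lawson, G.~Tucker, N.~Heess, M.~Norouzi, A.~Mnih, A.~Doucet, and Y.~W. Teh.
\newblock Filtering variational objectives, 2017.
\newblock arXiv:1705.09279.

\bibitem[MP11]{MP11}
S.~Malik and M.~K. Pitt.
\newblock Particle filters for continuous likelihood evaluation and maximisation.
\newblock \emph{J. Econometrics}, 165(2):190--209, 2011.

\bibitem[PDS11]{PDS11}
G.~Poyiadjis, A.~Doucet, and S.~S. Singh.
\newblock Particle approximations of the score and observed information matrix in state space models with application to parameter estimation.
\newblock \emph{Biometrika}, 98(1):65--80, 2011.

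\bibitem[Pit02]{Pit02}
M.~K. Pitt.
\newblock Smooth particle filters for likelihood evaluation and maximisation.
\newblock Warwick Economic Research Paper 651, 2002.

\bibitem[\'SW21]{SW21}
A.~\'Scibior and F.~Wood.
\newblock Differentiable particle filtering without modifying the forward pass, 2021.
\newblock arXiv:2106.10314.

\end{thebibliography}

\end{document}
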